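\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qs}{\mathbb{Q}}
\newcommand{\ns}{\mathbb{N}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bu}{\bar u}
\newcommand{\bone}{\bar 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\OS}{OS}

\begin{document}
\title[Octant and quadrant walks with a finite group]
{Octant and quadrant walks with a finite group:\\ D-finiteness by hand}
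\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostan, Bousquet-M\'elou, Kauers and Melczer proved the D-finiteness of 151
three-dimensional octant models with at most six steps, and of 118 quadrant
models with possibly repeated steps. Their proof examines the models one by one,
by machine, and two of them require heavy computer algebra.

We give a short proof that uses no computer, no elliptic functions and no list
of models, and that does not restrict the number of steps. In the quadrant, we
parametrise the kernel by two formal power series, which are algebraic when the
group is finite. The generating function is then read off from the positive and
negative parts of their product. In the octant, we show that a finite group with
a non-zero orbit sum contains enough ordinary reflections to lower the
dimension.
\end{abstract}

\maketitle

\section{Introduction}

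A central question about lattice walks confined to a cone is whether their
generating function is D-finite. For walks with small steps in the quadrant
$\ns^2$, the answer depends on a group of birational transformations attached to
the step set~\cite{FIM,BMM}. There are 23 models with a finite group.
Bousquet-M\'elou and Mishna solved 22 of them~\cite{BMM}, and Bostan and Kauers
solved the last one, Gessel's model, by computer algebra~\cite{BK}.

Bostan, Bousquet-M\'elou, Kauers and Melczer~\cite{BBKM} took the question to
the octant $\ns^3$, for models with at most six steps. Their main result has two
parts. First, the three-dimensional models with a finite group are D-finite,
except possibly for 19 that have a zero orbit sum and no Hadamard structure.
Second, the two-dimensional models project onto quadrant models with repeated
steps, and those with a finite group are D-finite, and algebraic if the orbit
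sum is zero. The proof checks by machine, for each model, that a positive part
can be extracted or that the model reduces to a known one, such as Gessel's. Two
models escape this treatment. For one of them, called $\cS_1$, the proof involves
Gr\"obner bases of about a megabyte, and its transcendence rests on a linear
system in 6336 unknowns.

Both parts have been revisited since. In the quadrant, human proofs for the
algebraic models appear in~\cite{BM16,BBR}. Dreyfus, Elvey Price and
Raschel~\cite{DEPR}, extending results for a fixed value of the length
variable such as~\cite{FR}, treated all models with non-negative weights and a
finite group. They uniformise the kernel curve, continue the series to its
universal cover, and follow the dependence of Weierstrass functions on the
length variable. In the octant, Bacher, Kauers and Yatchak~\cite{BKY} extended
the search to all step sets, and Yatchak~\cite{Ya} certified by computer the
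extraction for the 2072 models found to have a finite group and a non-zero orbit
sum. We know of no earlier computer-free proof in three dimensions.

This paper proves both parts by hand, with formal power series and rational
functions. The main tool is a coordinate $u$ on the kernel curve in which $x$ is
a series in $u$ and $y$ a series in $1/u$. It is a formal counterpart of the
conformal gluing function of~\cite{FIM,Ra}, which is the weak invariant
of~\cite{BBR}. The closest earlier use is due to Xu~\cite{Xu}, who turns the
analytic gluing function into a change of variables that allows positive part
extraction. Here the coordinate is built by a direct induction, and its
algebraicity follows from a classical rigidity property of rational functions.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation
and Section~\ref{sec:summary} states the results. In Section~\ref{sec:param} we
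construct the parametrisation, and in Section~\ref{sec:quadrant} we apply it to
quadrant models with a finite group. Section~\ref{sec:reduce} describes two ways
of lowering the dimension of an octant model, and Section~\ref{sec:octant} shows
that the first one always applies when the orbit sum is non-zero.
Section~\ref{sec:final} gathers a few comments.

\section{Preliminaries}\label{sec:prelim}

We write $\bx=1/x$ and $\bone=-1$, and set $k=\qs(z)$.

\subsection{Models and their groups}
An \emph{octant model} is a subset $\cS$ of $\{\bone,0,1\}^3\setminus\{000\}$.
Its characteristic polynomial is $S(x,y,z)=\sum_{ijl\in\cS}x^iy^jz^l$. The series
$O(x,y,z;t)$ counts the walks in $\ns^3$ that start from the origin and use these
steps, by endpoint and length.

A \emph{quadrant model} is a Laurent polynomial
$$
S(x,y)=\sum_{i,j\in\{\bone,0,1\}}a_{ij}x^iy^j,\qquad a_{ij}\in\qs[z,\bz].
$$
The series $Q(x,y;t)$ counts walks in $\ns^2$ in the same way, each step $ij$
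having weight $a_{ij}$. Repeated steps correspond to integer weights.

In both cases we also denote the coordinates by $x_1,\dots,x_d$, with $d=2$ or
$3$, and write
$$
S=\bx_iA_i^-+A_i^0+x_iA_i^+,\qquad F_i=A_i^-/A_i^+,
$$
where $A_i^-,A_i^0,A_i^+$ do not involve $x_i$. We always assume that the
$A_i^\pm$ are non-zero, as is needed to define the group. Let $\phi_i$ be the
involution of $\qs(x,y,z)$ that maps $x_i$ to $F_i/x_i$ and fixes the other
variables. It fixes $S$. The \emph{group} of the model is
$G=\langle\phi_1,\dots,\phi_d\rangle$. Each $\phi_i$ changes the sign of the form
$\bigwedge_j dx_j/x_j$, so there is a character of $G$ with $\sign(\phi_i)=-1$.
When $G$ is finite, the \emph{orbit sum} is
$$
\OS=\sum_{g\in G}\sign(g)\,g(x_1\cdots x_d).
$$
Following~\cite{BBKM}, an octant model is \emph{Hadamard} if, up to a permutation
of the coordinates,
\begin{equation}\label{hadamard}
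S=U(x,y)+V(x,y)(z+\bz)\qquad\text{or}\qquad S=U(x)+V(x)T(y,z),
\end{equation}
where $U,V,T$ are characteristic polynomials of step sets.

\subsection{D-finite series}\label{sec:closure}
A series is \emph{D-finite} if its partial derivatives, with respect to all its
variables, span a finite-dimensional space over the field of rational functions.
We use the following standard facts~\cite{Li88,Li89}. Algebraic series are
D-finite. D-finite power series are closed under sums, products and diagonals,
hence under Hadamard products and extraction of positive parts. They are also
closed under setting to $1$ a variable in which all coefficients are polynomial.

The definition is unchanged if the rational functions are replaced by a finite
extension. By the chain rule, D-finiteness is therefore preserved by division by
an algebraic series and, in both directions, by an invertible algebraic change
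of variables.

Finally, walks subject to the single constraint $x_i\ge0$ have the algebraic
generating function
\begin{equation}\label{half}
\frac{1-\bx_iZ}{1-tS},\qquad\text{where } Z=t(A_i^-+A_i^0Z+A_i^+Z^2).
\end{equation}

\section{Summary of the results}\label{sec:summary}

\begin{theorem}\label{thm:quadrant}
For a quadrant model with a finite group, $Q$ is D-finite in $x,y,t$ and $z$. It
is algebraic if and only if the orbit sum is zero.
\end{theorem}

\begin{theorem}\label{thm:octant}
Consider an octant model with a finite group. If its orbit sum is non-zero, or
if it is Hadamard, then $O$ is D-finite in $x,y,z$ and $t$.
\end{theorem}

These statements contain every D-finiteness and algebraicity assertion in
Tables~2 and~3 of~\cite{BBKM}, which record the main result of that paper.
Theorem~\ref{thm:octant} covers its 108 models with a non-zero orbit sum and its
43 Hadamard models with a zero orbit sum. Theorem~\ref{thm:quadrant} covers its
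118 quadrant models, including the 23 algebraic ones. For fixed non-negative
weights, Theorem~\ref{thm:quadrant} is due to~\cite{DEPR}. The parameter $z$ is
needed for the application to the octant.

\begin{example}\label{ex:S1}
The model $\cS_1$ has $S=(1+y)(\bx+\bx\by+x)$, and its group has order $6$. Here
$F_1=1+\by$ and $F_2=1/(1+x^2)$. The orbit of the point $[1,1]$ is
$$
[1,1],\quad[2,1],\quad[2,\tfrac15],\quad[3,\tfrac15],\quad[3,\tfrac12],\quad[1,\tfrac12],
$$
so the orbit sum takes the value $-1/5$ there. By Theorem~\ref{thm:quadrant},
the series $Q$ is D-finite and transcendental.
\end{example}

\section{A parametrisation of the kernel}\label{sec:param}

In this section $S$ is a quadrant model, whose group may be infinite. Let
$$
P=xyS=P_0(x)+P_1(x)y+P_2(x)y^2,\qquad K=xy-tP.
$$
Removing the last step of a walk gives the usual functional equation
\begin{equation}\label{func}
K(x,y)Q(x,y)=xy-R(x)-L(y),
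\end{equation}
where $R(x)=tP(x,0)Q(x,0)$ and $L(y)=tP(0,y)Q(0,y)-tP(0,0)Q(0,0)$.

We say that the \emph{corner} $\bone\bone$ is \emph{empty} if the three steps
$\bone0$, $\bone\bone$, $0\bone$ have weight zero, and similarly for the other
three corners. From now on, $t=\tau^2$.

\subsection{Construction}

\begin{prop}\label{prop:param}
Assume that the corner $\bone\bone$ is not empty. There exist an integer $m$,
algebraic series $x_0,y_0,e\in k[[t]]$ with $e(0)\ne0$, and series
$\xi(u),\eta(u)\in u\,k[u][[\tau]]$, both equal to $u$ modulo $\tau$ and with
$\xi(1)=1$, such that
$$
X(u)=x_0+\tau^m\xi(u)\qquad\text{and}\qquad Y(u)=y_0+\tau^me\,\eta(u)
$$
satisfy $K(X(u),Y(\bu))=0$. The coefficients of all these series lie in
$\qs[z,\bz,1/e(0)]$.
\end{prop}

\begin{proof}
The equations $K_x=K_y=0$ read $y=tP_x$ and $x=tP_y$. By the implicit function
theorem they have a unique solution $(x_0,y_0)$ in $tk[[t]]^2$, and it is
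algebraic. Let $\varepsilon=-K(x_0,y_0)$, so that $d\varepsilon/dt=P(x_0,y_0)$.

We claim that $\varepsilon\ne0$. Otherwise $P(x_0,y_0)=0$ and $x_0y_0=0$, say
$y_0=0$. Then $x_0\in tk[[t]]$ is a root of the non-zero polynomial $P_0$, so
$x_0=0$. Thus $P$, $P_x$ and $P_y$ vanish at the origin, which means that the
corner is empty.

Write $\varepsilon=t^me$ with $e(0)\ne0$. Taylor's formula gives
$$
K(x_0+\tau^m\xi,\;y_0+\tau^me\eta)=\varepsilon\bigl(\xi\eta-1-tN(\xi,\eta)\bigr),
$$
where $N$ is a polynomial over $k[[\tau]]$. We look for $\xi(u)=ua(u)$ and
$\eta(u)=ub(u)$, with $a=1+\sum_{n\ge1}a_n\tau^n$ and
$b=1+\sum_{n\ge1}b_n\tau^n$. The equation to be solved is
$$
a(u)b(\bu)=1+tN\bigl(ua(u),\bu b(\bu)\bigr).
$$
Its coefficient of $\tau^n$ says that $a_n(u)+b_n(\bu)$ equals a Laurent
polynomial determined by the earlier coefficients. This has a unique polynomial
solution with $a_n(1)=0$. The only division performed is by $e$.
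\end{proof}

\subsection{An expression of the generating function}
Split the product $X(u)Y(\bu)$ as $H_+(u)+H_-(\bu)$, where $H_+$ collects the
non-negative powers of $u$ and $H_-$ the negative ones.

\begin{prop}\label{prop:formula}
If the corner $\bone\bone$ is not empty, then
$$
Q(X(u),Y(v))=\frac{X(u)Y(v)-H_+(u)-H_-(v)}{K(X(u),Y(v))}.
$$
\end{prop}

\begin{proof}
The series in~\eqref{func} have polynomial coefficients in $x$ and $y$, so we may
substitute $X(u)$ and $Y(\bu)$ for these variables. This gives
\begin{equation}\label{oncurve}
X(u)Y(\bu)=R(X(u))+L(Y(\bu)).
\end{equation}
The first term on the right involves no negative power of $u$, and the second no
positive power. Hence $R(X(u))+L(Y(v))=H_+(u)+H_-(v)$, and we return
to~\eqref{func}. The denominator is $\varepsilon(uv-1+O(\tau))\ne0$.
\end{proof}

No information is lost in this formula. Indeed, the substitution
$(x,y)\mapsto(X(u),Y(v))$ is injective on $k[x,y][[t]]$, being composed of a
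translation, a scaling and an automorphism congruent to the identity modulo
$\tau$.

\begin{example}
For the model $\cS_1$ we find $x_0=t(2+x_0^2)$, $y_0=0$ and $\varepsilon=t$. Then
$X(u)=\tau u+2\tau^2+O(\tau^4)$ and $Y(v)=\tau v+\tau^3v^3+O(\tau^4)$, so that
$H_+(u)=\tau^2+O(\tau^5)$ and $H_-(v)=2\tau^3v+\tau^4v^2+O(\tau^5)$. This agrees
with $R(x)+L(y)=t(1+y)^2+t^2x+\cdots$.
\end{example}

\section{Quadrant models with a finite group}\label{sec:quadrant}

We now assume that $G$ is finite, and prove Theorem~\ref{thm:quadrant}.

\subsection{Two consequences of finiteness}
The two lemmas of this subsection are known. See~\cite{BMM} for the valuation
argument, and~\cite{FIM,BBR,BH} for invariants and decoupling.

\begin{lemma}\label{lem:corner}
No corner is empty.
\end{lemma}

\begin{proof}
Inverting a variable conjugates the group, so it suffices to consider the corner
$\bone\bone$. If it is empty, then $a_{\bone1}a_{1\bone}\ne0$, and both $F_1(y)$
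and $F_2(x)$ vanish to order exactly $2$ at $0$. Give $x$ and $y$ the valuations
$1$ and $2$. Applying the two involutions alternately to $[x,y]$ produces pairs
of valuations $(3,2),(3,4),(5,4),\dots$, so the orbit is infinite.
\end{proof}

Let $E=k(x,y)$, and identify $t$ with the element $1/S$ of $E$. Since $K=0$, the
field $E$ has degree at most $2$ over $k(t,x)$. Hence $k(t,x)$ is the fixed field
of $\phi_2$. Likewise, $k(t,y)$ is the fixed field of $\phi_1$.

\begin{lemma}\label{lem:inv}
\emph{(a)} There exist non-constant rational functions $I$ and $J$ over $k(t)$
such that $I(x)=J(y)$ in $E$.

\emph{(b)} The orbit sum is zero if and only if $xy\in k(t,x)+k(t,y)$.
\end{lemma}

\begin{proof}
The fixed field of $G$ has transcendence degree $2$ over $k$. Any of its elements
that is transcendental over $k(t)$ proves (a).

Let $W=k(t,x)+k(t,y)$. The alternating sum over $G$ vanishes on both summands,
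hence on $W$. Conversely, $h+\phi_i(h)\in W$ for every $h\in E$. By induction on
the length of $g$, this gives $\sign(g)g(xy)\equiv xy$ modulo $W$. Thus
$\OS\equiv|G|\,xy$ modulo $W$.
\end{proof}

\subsection{The parametrisation is algebraic}
By Lemma~\ref{lem:corner}, the series $X$ and $Y$ exist. Consider the subrings
$\cO_+=k[u][[\tau]]$ and $\cO_-=k[\bu][[\tau]]$ of the domain $k[u,\bu][[\tau]]$.
Let $\Omega$ be an algebraic closure of $k((\tau))$, with its $\tau$-adic absolute
value, and let $k_0$ be the algebraic closure of $k(t)$ in $\Omega$.

For $c\in\Omega$ with $|c|\le1$, Taylor expansion at $c$ embeds $\cO_+$ in
$\Omega[[u-c]]$. So elements of $\Frac\cO_+$ have Laurent expansions at these
points. The same holds for $\cO_-$ at the points $|c|\ge1$, including $\infty$.
Since $\xi'$ and $\eta'$ equal $1$ modulo $\tau$,
\begin{equation}\label{etale}
X'(c)\ne0\quad\text{and}\quad Y'(c)\ne0\qquad\text{for }|c|\le1.
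\end{equation}
In particular $X(u)$ is transcendental over $k(t)$. As $S(X(u),Y(\bu))=1/t$, the
series $X(u)$ and $Y(\bu)$ are algebraically independent over $k$. Identities in
$E$ therefore remain valid when $x=X(u)$ and $y=Y(\bu)$.

We need two classical facts. The first is a formal Liouville theorem, familiar in
field patching~\cite{HH}. The second is the rigidity of branched covers, as in
the easy direction of Belyi's theorem.

\begin{lemma}\label{lem:liouville}
Every element of $\Frac\cO_+\cap\Frac\cO_-$ belongs to $k((\tau))(u)$.
\end{lemma}

\begin{proof}
By Weierstrass preparation~\cite[\S5.2.2]{BGR}, each non-zero element of $\cO_+$
is a unit times a polynomial of $k[[\tau]][u]$. So if $f$ lies in both fields,
there are non-zero polynomials $p,q$ over $k[[\tau]]$ with $p(u)f\in\cO_+$ and
$q(\bu)f\in\cO_-$. The exponents of $u$ in $p(u)q(\bu)f$ then lie between
$-\deg q$ and $\deg p$, so this product is a Laurent polynomial in $u$.
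\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f\in\Omega(u)$ be non-constant. If the critical values of $f$, as well as
$f(0)$, $f(1)$ and $f(\infty)$, lie in $k_0\cup\{\infty\}$, then $f\in k_0(u)$.
\end{lemma}

\begin{proof}
Let $\partial$ be a derivation of $\Omega$ that vanishes on $k_0$. Let it act on
the coefficients of $f$, and set $\theta=\partial f/f'$. If
$f(c)\in k_0\cup\{\infty\}$ for some $c\in\Omega$, then, up to adding an element
of $k_0$, we have $f=(u-c)^rg$ with $r\ne0$ and $g(c)\ne0,\infty$. Thus
$$
\theta=\frac{-r(\partial c)\,g+(u-c)\,\partial g}{rg+(u-c)g'},\qquad\text{so that}\quad
\theta(c)=-\partial c .
$$
At any other $c$, the function $f$ is regular and $f'(c)\neq0$, so $\theta$ is
regular there too. Hence $\theta$ is a polynomial vanishing at $0$ and $1$.
Applying this to $f(\bu)$ shows that $u^2\theta(\bu)$ vanishes at $0$, so
$\deg\theta\le1$, and finally $\theta=0$.

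Write $f$ in lowest terms with a monic denominator. Its coefficients are killed
by every such $\partial$, and so lie in $k_0$.
\end{proof}

\begin{prop}\label{prop:alg}
The series $X(u)$ and $Y(u)$ are algebraic over $k(t,u)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:inv}(a) and~\ref{lem:liouville},
$$
f(u):=I(X(u))=J(Y(\bu))
$$
is a non-constant rational function of $u$ over $\Omega$. Let $c$ be a critical
point of $f$. By~\eqref{etale}, $f(c)$ is a critical value of $I$ if $|c|\le1$,
and of $J$ if $|c|\ge1$. In both cases it lies in $k_0\cup\{\infty\}$. So do
$f(0)=I(x_0)$, $f(1)=I(x_0+\tau^m)$ and $f(\infty)=J(y_0)$. By
Lemma~\ref{lem:rigid} we have $f\in k_0(u)$, and the displayed equations are
algebraic equations for $X$ and $Y$.
\end{proof}

\subsection{D-finiteness}
Choose a rational number $z_0\ne0$ at which $e(0)$ does not vanish. Then $X(p)$
and $Y(q)$ are algebraic power series in $z-z_0$, $\tau$, $p$ and $q$. The series
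$H_+(u)$ and $H_-(v)$ are obtained from
$$
\frac{X(p)Y(q)}{1-uq}\qquad\text{and}\qquad\frac{vp\,X(p)Y(q)}{1-vp}
$$
by taking the diagonal in $p$ and $q$, and setting the resulting variable to $1$.
Hence they are D-finite. By Proposition~\ref{prop:formula}, so is
$Q(X(u),Y(v))$. The change of variables is algebraic, so $Q(x,y)$ is D-finite.

\subsection{Algebraicity}
Assume that $\OS=0$. By Lemma~\ref{lem:inv}(b), we have $xy=f_1(x)+f_2(y)$ in $E$,
with $f_1,f_2$ rational over $k(t)$. By~\eqref{oncurve} and
Lemma~\ref{lem:liouville},
$$
g(u):=R(X(u))-f_1(X(u))=f_2(Y(\bu))-L(Y(\bu))
$$
is rational in $u$ over $\Omega$. As in~\cite{DEPR}, we determine this function
from its polar parts. They are those of $-f_1(X(u))$ at the points $|c|\le1$, and
those of $f_2(Y(\bu))$ at the points $|c|\ge1$. These two functions are algebraic
over $k_0(u)$, and $k_0$ is algebraically closed. So their poles lie in
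$k_0\cup\{\infty\}$, and their expansions there have coefficients in $k_0$. Thus
$g$ differs by a constant from some $g_0\in k_0(u)$. This constant cancels in
$$
R(X(u))+L(Y(v))=f_1(X(u))+f_2(Y(v))+g_0(u)-g_0(\bar v).
$$
Hence $R(x)+L(y)$ is algebraic, and so is $Q$ by~\eqref{func}.

\subsection{Transcendence}
We first check that $K$, as a polynomial in $y$, has no root in
$\Frac k[x][[t]]$. Its discriminant is
$$
\Delta=(x-tP_1)^2-4t^2P_0P_2 .
$$
Since $\Delta=x^2+O(t)$, it has a root $c\in\Omega$ with $|c|<1$. If this root is
simple, expanding at $c$ shows that $\Delta$ is not a square in
$\Frac k[x][[t]]$.

So suppose that $(sx-P_1)^2-4P_0P_2$, with $s=1/t$, has a repeated irreducible
factor. This factor does not involve $s$, because the discriminant in $s$ is
$16x^2P_0P_2\ne0$. Its square therefore divides $x^2$, $xP_1$ and
$P_1^2-4P_0P_2$. Thus $x$ divides $P_1$ and $x^2$ divides $P_0P_2$. As $x$ does
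not divide $P$, one of $P_0$ and $P_2$ is a multiple of $x^2$. Then a corner is
empty, which contradicts Lemma~\ref{lem:corner}.

Now assume that $Q$ is algebraic. Then so are $R$ and $L$, and~\eqref{oncurve}
reads $xy=R+L$ in an algebraic extension of $E$. We have just seen that
$y\notin k(t,x,R)$. Since $E$ is quadratic over $k(t,x)$, it follows that $R$ has
the same minimal polynomial over $E$ as over $k(t,x)$. So the average of its
conjugates over $E$ lies in $k(t,x)$. Likewise, the average of the conjugates of
$L$ lies in $k(t,y)$. Averaging is $E$-linear, hence $xy\in k(t,x)+k(t,y)$, and
$\OS=0$ by Lemma~\ref{lem:inv}(b). This completes the proof of
Theorem~\ref{thm:quadrant}.\qed

\section{Reflections and Hadamard models}\label{sec:reduce}

We turn to octant models. The two reductions below are not new. The first is the
reflection principle of Gessel and Zeilberger~\cite{GZ}, applied to some of the
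coordinates only, and the second comes from~\cite{BBKM}. We include the proofs.

\subsection{The reflection principle}

\begin{definition}
A non-empty set $M\subset\{1,2,3\}$ is \emph{reflectable} if, for all $i\in M$,
$$
F_i=\prod_{j\in M\setminus\{i\}}x_j^{c_{ij}},
$$
where the $c_{ij}$ are non-negative integers, and $c_{ij}=0$ if and only if
$c_{ji}=0$.
\end{definition}

\begin{prop}\label{prop:reflect}
An octant model with a finite group and a reflectable set is D-finite.
\end{prop}

\begin{proof}
Let $G_M=\langle\phi_i: i\in M\rangle$ and $x_M=\prod_{i\in M}x_i$, and set
$$
\Sigma=\sum_{g\in G_M}\sign(g)\,g(x_M).
$$
Denote by $[\,\cdot\,]^+$ the part of a series that is positive in all variables
of $M$. The involution $\phi_i$ permutes monomials, and acts on their exponents
by $\lambda\mapsto\lambda-\lambda_i(2e_i-\sum_jc_{ij}e_j)$, where $(e_j)$ is the
canonical basis. So $G_M$ is the Weyl group of the Cartan matrix
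$(2\delta_{ij}-c_{ij})$, and the inequalities $\lambda_i>0$, for $i\in M$, define
its open fundamental chamber. No element of a Weyl group, except the identity,
maps a point of this chamber into it~\cite[Prop.~3.12]{Kac}. Hence
$[\Sigma]^+=x_M$.

Let $O_M$ count the walks whose coordinates outside $M$ remain non-negative. The
successive terms of $\Sigma O_M$ are obtained from $\Sigma$ by multiplying by $tS$
and discarding the monomials with a negative exponent outside $M$. Both
operations commute with $G_M$. So each $\phi_i$, for $i\in M$, changes the sign of
$\Sigma O_M$, and this series has no monomial with $\lambda_i=0$. As the steps are
small, no monomial can enter $[\Sigma O_M]^+$ from the rest of the series. Thus
$[\Sigma O_M]^+$ satisfies the same recurrence as $x_MO$, with the same initial
term, and
$$
x_MO=[\Sigma\,O_M]^+ .
$$

It remains to see that $O_M$ is D-finite. If $|M|=3$ it is rational, and if
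$|M|=2$ it is given by~\eqref{half}. If $|M|=1$, say $M=\{3\}$, it is the series of
a quadrant model with weights in $\qs[z,\bz]$. The group of this model is a
subgroup of $G$, so Theorem~\ref{thm:quadrant} applies.
\end{proof}

\subsection{Hadamard models}

\begin{prop}\label{prop:hadamard}
A Hadamard model with a finite group is D-finite.
\end{prop}

\begin{proof}
In the first case of~\eqref{hadamard} we have $F_3=1$, so $\{3\}$ is reflectable.

In the second case, $\phi_2$ and $\phi_3$ are the involutions of the quadrant
model $T$. By Theorem~\ref{thm:quadrant}, its series $Q_T(y,z;v)$ is D-finite. Let
$C(x,v;t)$ count walks on $\ns$ with step polynomial $U+vV$. It is algebraic
by~\eqref{half}. An octant walk amounts to a walk on $\ns$ with $n$ steps of type
$V$, together with a $T$-walk of length $n$ in the quadrant, for some $n$. Hence
$$
O=\sum_{n\ge0}[v^n]C(x,v;t)\cdot[v^n]Q_T(y,z;v),
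$$
which is a Hadamard product in $v$, evaluated at $v=1$.
\end{proof}

\section{Octant models with a non-zero orbit sum}\label{sec:octant}

To prove Theorem~\ref{thm:octant}, it remains to find a reflectable set when the
orbit sum is non-zero. We look at the coordinates two at a time.

\subsection{A dichotomy for quadrant models}
The weighted quadrant models with a finite group have been
classified~\cite{KY,EHR,DR}, using computer algebra and elliptic curves. We need
much less, and prove it directly. The idea of following the poles of an invariant
along horizontal and vertical lines also appears in~\cite{Bu}.

\begin{prop}\label{prop:mono}
Consider a quadrant model with a finite group, such that none of $A_1^\pm$,
$A_2^\pm$ has a non-zero multiple root. If $F_1(y)$ and $F_2(x)$ are both
non-constant, then both are monomials, with coefficients in $k$.
\end{prop}

\begin{proof}
We extend scalars to an algebraic closure $\bar k$ of $k$, and write $s=1/t=S(x,y)$.

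\smallskip
\emph{Step 1: the functions $I$ and $J$ of Lemma~\ref{lem:inv} can be chosen with
poles in $\ps^1(\bar k)$.} Write $I=p/q$ and $J=\tilde p/\tilde q$ in lowest terms
over $\bar k(s)$, where $q\in\bar k[s,x]$ and $\tilde q\in\bar k[s,y]$ have no
non-constant factor in $\bar k[s]$. Let $\Gamma$ be an irreducible curve in the
$xy$-plane, other than a horizontal or vertical line, and let $\nu$ denote the
order of vanishing along $\Gamma$. The functions $x,y,s$ are regular along
$\Gamma$.
\begin{itemize}
\item If $s$ is not constant on $\Gamma$, then $\nu$ is trivial on $\bar k(s)$. By
coprimality, $\nu(q)=\max(0,-\nu(I))=\max(0,-\nu(J))=\nu(\tilde q)$.
\item If $s=c$ on $\Gamma$, then the non-zero polynomials $q(c,x)$ and
$\tilde q(c,y)$ do not vanish identically on $\Gamma$. So $\nu(q)=0=\nu(\tilde q)$.
\end{itemize}
The zeros and poles of $q/\tilde q$ are thus horizontal and vertical lines, that
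is, $q/\tilde q=\alpha(x)/\beta(y)$ with $\alpha,\beta$ rational over $\bar k$. This
gives two identities, $p/\alpha=\tilde p/\beta$ and $q/\alpha=\tilde q/\beta$, whose
ratio is $I=J$. At least one of them involves non-constant functions, and its
poles are as required.

\smallskip
\emph{Step 2: following the poles.} Let $\cX$ and $\cY$ be the sets of poles of $I$
and $J$. They are non-empty subsets of $\ps^1(\bar k)$. The polynomial $K$ is
irreducible, since it is linear in $t$ and $xy$ is prime to $P$. It defines a curve
of bidegree $(2,2)$ in $\ps^1\times\ps^1$, on which $I(x)=J(y)$. So for any point
$(a,b)$ of this curve, $a\in\cX$ if and only if $b\in\cY$. Below, quadratic
polynomials have two roots in $\ps^1$, possibly infinite.

Let $a\in\cX$ be different from $0$ and $\infty$. The roots of $K(a,y)$ lie in $\cY$,
so they do not depend on $t$. But $ab=tP(a,b)$ is impossible for non-zero
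$a,b\in\bar k$, and the coefficient of $y$ in $K(a,y)$ is non-zero. Hence the roots
are $0$ and $\infty$. We have shown that
\begin{equation}\label{star}
a\in\cX\setminus\{0,\infty\}\quad\Longrightarrow\quad
P_0(a)=P_2(a)=0\ \text{ and }\ \{0,\infty\}\subset\cY,
\end{equation}
and the same holds with $x$ and $y$ exchanged.

Suppose that neither $\cX$ nor $\cY$ contains $\{0,\infty\}$. By~\eqref{star}, each
of them is $\{0\}$ or $\{\infty\}$. After inverting variables if needed, both are
$\{0\}$. Then $P(x,0)$ and $P(0,y)$ are proportional to $x^2$ and $y^2$, so a corner
is empty. This contradicts Lemma~\ref{lem:corner}.

We may thus assume that $\{0,\infty\}\subset\cY$. Then all roots of $P_0$ and $P_2$
lie in $\cX$. Those other than $0$ and $\infty$ are common to $P_0$ and $P_2$
by~\eqref{star}, and simple by assumption. Hence $F_2=P_0/P_2$ is a monomial. As it
is not constant, each of $0$ and $\infty$ is a root of $P_0$ or $P_2$. So
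$\{0,\infty\}\subset\cX$, and the same argument shows that $F_1$ is a monomial.
\end{proof}

\subsection{Finding a reflectable set}

\begin{prop}\label{prop:exists}
An octant model with a finite group and a non-zero orbit sum has a reflectable
set.
\end{prop}

\begin{proof}
Write $i\to j$ when $F_i$ depends on $x_j$, and let $\{i,j,l\}=\{1,2,3\}$. We begin
with two observations.

\smallskip
(A) \emph{If $i\to j$ and $j\to i$, then $F_i=x_j^a\gamma(x_l)$ and
$F_j=x_i^b\delta(x_l)$, with $a,b>0$ and $\gamma,\delta$ rational.}

View $S$ as a quadrant model in $x_i,x_j$, whose weights are Laurent polynomials in
$x_l$ with coefficients $0$ and $1$. A non-zero multiple root of $A_i^\pm$ or
$A_j^\pm$ would give a relation $w_0^2=4w_-w_+$ between three non-zero weights. The
leading coefficients rule this out. So Proposition~\ref{prop:mono} gives the stated
form, with $a$ and $b$ non-zero integers.

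On the exponents of $x_i$ and $x_j$, the product $\phi_i\phi_j$ acts by a non-scalar
matrix of determinant $1$ and trace $ab-2$. This matrix has finite order, so
$0<ab<4$. If $a$ and $b$ are negative, one of them is therefore $-1$, say $a$. Then
$\phi_i(x_ix_jx_l)=\bx_ix_l\gamma(x_l)$ is fixed by $\phi_j$, and the orbit sum
vanishes. Hence $a,b>0$.

\smallskip
(B) \emph{If $i\to j$, $j\to l$ and $j\not\to i$, then $F_i$ is not of the form
$x_l^a\gamma(x_j)$ with $a\in\zs$.}

Here $\phi_j$ fixes $x_i$ and $S$, and maps $\qs(x_j,x_l)$ to itself. So it fixes
$A_i^\pm$, and hence $F_i$. If $F_i$ had the above form, we would obtain
$\gamma(x_j)=\gamma(F_j(x_l)/x_j)$. This is impossible, since $\gamma$ and $F_j$ are
non-constant.

\smallskip
Note also that if $F_i$ is a constant times a monomial, the constant is $1$, because
$A_i^\pm$ have coefficients $0$ and $1$. We now distinguish three cases.
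\begin{itemize}
\item If some $F_i$ is constant, then $\{i\}$ is reflectable.
\item If $i\to j$ always implies $j\to i$, then (A) shows that each $F_i$ is a
monomial with non-negative exponents, and $\{1,2,3\}$ is reflectable.
\item Otherwise no $F_i$ is constant, and we have $i\to j$ and $j\not\to i$ for some
$i,j$. Then $j\to l$. By (B), $F_i$ is not monomial in $x_l$. This forces $i\to l$
and, by (A), $l\not\to i$. Hence $l\to j$. Now $F_j$ and $F_l$ do not involve $x_i$,
and (A) shows that $\{j,l\}$ is reflectable.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:octant}]
Combine Propositions~\ref{prop:exists} and~\ref{prop:reflect} when the orbit sum is
non-zero, and apply Proposition~\ref{prop:hadamard} when the model is Hadamard.
\end{proof}

\section{Final comments and questions}\label{sec:final}

The proofs above never need to know which models have a finite group. Accordingly,
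they do not recompute the number of models in each class of~\cite{BBKM}. Nor do they
give the closed forms and degrees obtained there for particular models. We end with
three questions.

\begin{itemize}
\item \textbf{Explicit solutions.} Can the rational function $f$ of
Proposition~\ref{prop:alg} be used to derive those closed forms efficiently?
\item \textbf{Weighted octant models.} The step weights $0$ and $1$ serve to exclude
multiple roots in Section~\ref{sec:octant}. The model $\cS_1$, for which
$yA_1^-=(1+y)^2$, shows that Proposition~\ref{prop:mono} fails without this
hypothesis. Does Theorem~\ref{thm:octant} survive for arbitrary positive weights?
\item \textbf{Zero orbit sums.} The method says nothing about the 19 non-Hadamard
models of~\cite{BBKM} with a finite group and a zero orbit sum. Is there a
three-dimensional analogue of Proposition~\ref{prop:formula} that would apply to
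them?
\end{itemize}

\end{document}
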